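# Logarithmic growth of the excess number of percolation clusters on a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean number of clusters is determined, up to a vanishing error, for critical Voronoi continuum percolation on a round sphere of radius $r$. It equals $4\pi r^2n_c+\frac{5\sqrt3}{12\pi}\ln r+b_0+o(1)$, where $n_c$ is the planar cluster density. The excess number of clusters therefore diverges, and the value $1.215(1)$ proposed by Lorenz and Ziff is not a universal constant of the sphere. The proof starts from the recently established planar scaling limit of the model and assumes nothing about the curved system.

## I. Introduction

Many features of critical percolation do not depend on the microscopic rules. One of them is the excess number of clusters $b$, defined on a closed surface of area $A$ by
$$\langle N\rangle=n_cA+b+o(1).\tag{1}$$
Ziff, Finch and Adamchik [1] found that on a torus $b$ depends only on the shape, and Kleban and Ziff [2] computed it by conformal field theory. Lorenz and Ziff [3] simulated overlapping discs on spheres of radii 5 to 15. They fitted (1) and proposed $b=1.215(1)$ for the sphere.

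Field theory gives a reason to doubt (1) on a curved surface. Cardy and Peschel [4] predicted a term $(c/3)\ln r$ in the logarithm of the partition function on a sphere. Cluster numbers are derivatives with respect to the Potts parameter, and $c'(1)=5\sqrt3/4\pi$. Kovács, Iglói and Cardy [5] applied this heuristic to corners in the plane. Van den Berg and Conijn [6] proved a logarithmic law for clusters meeting a boundary segment. To our knowledge, no such law has been proved on a smoothly curved surface.

Here we treat the Voronoi model. Place a Poisson process of unit intensity on the sphere, and color each Voronoi cell black or white with probability $1/2$. Let $N$ be the number of black clusters.

**Theorem.** *There is a constant $b_0$ such that, as $r\to\infty$,*
$$\langle N\rangle=4\pi r^2n_c+\frac{5\sqrt3}{12\pi}\ln r+b_0+o(1).\tag{2}$$

The planar scaling limit was identified in the preprints [7,8]. That alone does not give (2). There are of order $r^2/\ell^2$ clusters of size $\ell$, and their mean number is needed to within a summable error at every scale.

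As in Benjamini and Schramm [9], we turn curvature into a change of intensity. We then show that the effect of an added point decays faster than the inverse square of the distance. Such a decay was first obtained, in the plane, in [10]. We need it uniformly in the curvature, and we prove it by a different argument, using the observable of Khristoforov and Smirnov [11].

Section II proves this estimate. Section III sums over scales and evaluates the coefficient, and Section IV returns to the simulations of [3].

## II. Method

### Coordinates and known results

Put $K=r^{-2}$. In a stereographic coordinate the intensity is $\rho_K(z)=(1+K|z|^2/4)^{-2}$. Two points are adjacent when they lie on the boundary of an empty disc. Projection preserves discs, so this rule does not involve $K$. We regard clusters as sets of vertices.

Write $P_K,E_K$ for probability and expectation, with $K=0$ for the plane. Let $B_s(x)$ be the disc of radius $s$ in the coordinate centered at $x$, and $B_s=B_s(0)$. We use these discs only when $Ks^2$ is small, so a change of center has bounded distortion. Constants $c,C$ do not depend on $K$ or on the scales.

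An annulus of inner radius $s$ and fixed shape is a *screen* if each disc of radius $s/100$ in it contains a point. This fails with probability at most $Ce^{-cs^2}$. Edges on one side of a screen do not depend on the points on the other side.

Let $U$ be a polygonal region, possibly an annulus, with disjoint closed boundary arcs $I,J$. A *polygonal variable* is the number of clusters of one color, in the graph induced on $U$, that have incident edges crossing both $I$ and $J$. A *test* is a bounded function of finitely many polygonal variables. We use three groups of known facts.

**(P1)** The rescaled interface loops of planar Voronoi percolation converge in law [7,8] to the limit of critical site percolation on the triangular lattice [12]. Polygonal variables converge with them, since they are read from the arcs of loops in $U$. (By the three-arm bound below, no limiting arc touches $\partial U$ without crossing it, and no two share an endpoint.)

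**(P2)** The limit is determined by its crossing events [13]. Given a square or a disc, it is generated by the independent $\sigma$-fields of the interior and the exterior [14, Theorem 1.19].

**(P3)** On the triangular lattice, box-crossing and arm-separation estimates hold [15], and exploration paths converge to $\mathrm{SLE}_6$ [12]. For some $c_0>0$, the following bounds hold across an annulus with ratio of radii $s<1$: $Cs^{c_0}$ for one arm, $Cs^{2+c_0}$ for six alternating arms, and $Cs^2$ for three alternating arms in a half-plane. Crossing indicators of quadrilaterals are $L^2$-continuous in the Carathéodory topology, uniformly as the mesh vanishes.

Fix $0<\delta<\min(c_0,1/2)$.

### The effect of an added point

Let $h^x$ be the number of points in $B_1(x)$ divided by its mean, minus one. In terms of the polar angle $\vartheta$, we have $\partial_K\ln\rho_K=-(1-\cos\vartheta)/K$. Averaging over $B_1(x)$ fixes constants and multiplies $\cos\vartheta$ by $1-O(K)$. Differentiating the Poisson law therefore gives
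$$\partial_KE_Kf=\int u_K(x)\,E_K[h^xf]\,dA(x),\qquad |u_K(x)|\le C\bigl(1+\operatorname{dist}(0,x)^2\bigr).\tag{3}$$
For the logarithmic derivative with respect to a uniform intensity, $u_K$ is replaced by 1.

Center the coordinate at $x$ and write $h=h^x$. Let $\mathcal G_s$ record the colored points outside $B_s$, and which pairs of them are joined by a monochromatic path whose other vertices lie in $B_s$. These $\sigma$-fields decrease with $s$. Set
$$a_K(s)=\|E_K[h\mid\mathcal G_s]\|_2 .$$
Let $h_s=E_K[h\mid\mathcal G_s]$ if $B_{2s}\setminus B_s$ is a screen, and $h_s=h$ otherwise. Then $h_s$ depends only on the points in $B_{2s}$. It has mean zero and is invariant under rotations and color exchange. Moreover,
$$\|h_s\|_2\le a_K(s)+Ce^{-cs^2},\qquad E_K[h_sf]=E_K[hf]\quad\text{for }f\in L^2(\mathcal G_s).$$

Define the *block event* $T(s)$ to occur if either of the following holds:

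- $B_{2Ms}\setminus B_{s/2}$ is not a screen;
- two distinct clusters of the same color cross the region $\{s\le\|z\|_\infty\le Ms,\ \operatorname{Im}z\ge-s/2\}$.

By (P1) and (P3), we can fix a dyadic $M$ and $s_0$ so that $P_0(T(s))\le\frac12(4M)^{-7/4}$ for $s\ge s_0$.

**Proposition.** *There are $\varepsilon,C_0>0$ such that, for dyadic $s\ge1$ with $Ks^2\le\varepsilon$,*
$$a_K(s)\le 2C_0s^{-2-\delta},\qquad\text{and}\qquad P_K(T(s))\le(4M)^{-7/4}\ \text{ if }s\ge s_0.\tag{4}$$

The proof needs three lemmas.

Call a bounded function $w$ of compact sets *regular* if it vanishes except on sets of diameter at least $c$ within a fixed disc, and
$$|w(\Gamma)-w(\Gamma')|\le\nu\{\text{discs containing exactly one of }\Gamma,\Gamma'\}.$$
Here $\nu$ is the product of a finite, compactly supported measure for the center and Lebesgue measure on $[c,C]$ for the radius.

**Lemma 1.** *Suppose that $K\ell^2$ is small and that (4) holds for all curvatures up to $K$ and all dyadic $s<\ell$.*

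*(a) If $f$ is a fixed test dilated by $\ell$, then $|E_Kf-E_0f|\le CK\ell^2$.*

*(b) Let $w$ be regular and $W=\sum_\Gamma w(\Gamma/\ell)$, summed over black clusters. Then $|E_K[h^xW]|\le C\ell^{-2-\delta}$ and $|\partial_KE_KW|\le C\ell^{2-\delta}$.*

*Proof.* Screens make the contribution to (3) from distances beyond $C\ell$ exponentially small, so let $|x|\le C\ell$.

Blocks around $x$ at scales spaced by a factor $4M$ are independent. For a given orientation, let $T(u,v)$ be the event that all these blocks between radii $u$ and $v$ occur. Its probability is at most $C(u/v)^{7/4}$.

For any $f$, put $f_s=E_K[f\mid\mathcal G_s]$, with the conventions $f_{1/2}=f$ and $h_{1/2}=h$. Telescoping gives
$$E_K[hf]=\sum_{s\le c\ell}E_K[h_s(f_s-f_{2s})]+O(\ell^{-2-\delta}\|f\|_2).\tag{5}$$
Suppose that $f$ differs from a $\mathcal G_{2s}$-measurable variable by at most $Y1_{T(u,v)}$, where $u\ge2s$. The event $T(u,v)$ belongs to $\mathcal G_{2s}$ and is independent of $h_s$. Hölder's inequality with exponents $7/6$ and $7$ bounds the $s$-term of (5) by
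$$Cs^{-2-\delta}\,\|Y\|_7\,\min(1,u/v)^{3/2}.\tag{6}$$
This bound is additive over sums or integrals of such errors.

(a) Let $d$ be the distance from $x$ to the sides of the polygons. Let $v$ be its distance to their corners, marked points and intersections. If $d>Cs$ and $B_{d/2}\setminus B_{d/4}$ is a screen, then $\mathcal G_{2s}$ determines $f$.

Next consider a block between radii $C(s+d)$ and $v/C$, aligned with a side of $U$, and suppose that its event fails. At most one cluster of each color crosses it within $U$. Such a cluster is attached to that side, since otherwise it would be flanked by two crossing clusters of the other color. The polygonal variable is then unaffected by the points surrounded by the block.

So (6) applies, for the two orientations, with $u=C(s+d)$ and $\|Y\|_7\le Ce^{-cd^2/s^2}$. Since $3/2>1$, its integral over $x$ is at most $Cs^{-\delta}$. Hence $\int|E_K[h^xf]|\,dA\le C$, and (3) gives (a).

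(b) We first bound the number $Z$ of clusters of diameter at least $c\ell$ that meet $B_{C\ell}$. By (P1) and (a), the probability that $k$ clusters cross a dyadic square annulus is arbitrarily small when $k$ and the scale are large and $K\ell^2$ is small.

Screens and independence then give a fixed $k$ with the following property. For $\eta\ge1/\ell$, a box of side $\eta\ell$ meets $k$ of the clusters counted by $Z$ with probability at most $C\eta^{40}$. Thus $P_K(Z>C\eta^{-2})\le C\eta^{38}$. Also, $Z$ is at most the number of points in $B_{C\ell}$. It follows that $\|Z\|_{14}\le C$.

The variable $\sum_\Gamma w((\Gamma\setminus B_{2s})/\ell)$ is $\mathcal G_{2s}$-measurable. It differs from $W$ by at most
$$\int\nu(dB)\ \#\{\Gamma:\operatorname{diam}\Gamma\ge c\ell,\ \Gamma\setminus B_{2s}\subset\ell B,\ \Gamma\not\subset\ell B\}.$$
Let $d$ now be the distance from $x$ to $\partial(\ell B)$. If $d>Cs$, such a cluster has an edge jumping across $B_{d/2}\setminus B_{d/4}$, which is therefore not a screen.

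In every case the cluster crosses the blocks between $C(s+d)$ and $\ell/C$ while staying in $\ell B$. In each screened block it has a white crossing on either side, so all these block events occur.

We apply (6) with $\|Y\|_7\le Ce^{-cd^2/s^2}$ and integrate over $B$. The $s$-term is at most $Cs^{-2-\delta}(s/\ell)^{5/2}$. These terms sum to $O(\ell^{-2-\delta})$, and (3) gives the second claim. ∎

Now consider a sequence of rescaled models, triangular or Voronoi, whose mesh vanishes and whose polygonal variables converge to those of the planar limit. An $L^2$-bounded sequence $X_n$ *converges weakly* to $X$ if $E[X_nf]\to E[Xf]$ for every test $f$. Weakly convergent subsequences always exist. If $X_n$ depends only on $B_s$, then by (P2) $X$ is measurable in every larger disc.

In the limit model, let $\mathcal H_s$ be generated by the polygonal variables for which $\partial U$ avoids $\overline{B_s}$.

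**Lemma 2.** *If $X_n$ depends only on $B_s$ and converges weakly to $X$, and $E[X\mid\mathcal H_s]=0$, then $\|E[X_n\mid\mathcal G_{8s}]\|_2\to0$.*

*Proof.* Take $s=1$, and let $S_j=[-j,j]^2$ and $U=S_4\setminus S_2$. Let $O_n$ consist of the colored points outside $S_{2-\eta_n}$. Here $\eta_n\to0$ slowly enough that $O_n$ determines the graph outside $S_2$ with probability tending to one. It is independent of $X_n$.

Connections in $S_4$ induce a noncrossing partition $\pi_n$ of the black clusters crossing $U$, and the dual partition of the white ones. A $\mathcal G_8$-measurable $f_n$ is then a function of $O_n$ and $\pi_n$. We take $\|f_n\|_2=1$ and show that $E[X_nf_n]\to0$.

Divide $\partial S_4$ into $m$ equal arcs, and discard the event that a crossing cluster comes near a corner. By the three-arm bound, outside an event of probability $O(m^{-1/3})$:

- crossing clusters of one color are at least $m^{-1/3}$ apart on $\partial S_4$;
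- no arc away from the corners meets two clusters of $U$ of one color and diameter at least $m^{-1/3}/2$.

Given $\eta>0$, there is therefore an $O_n$-measurable event $\Omega_n$ of probability at least $1-\eta$ on which a fixed finite list of polygonal variables of $U$ and $S_4$ labels the crossing clusters and determines $\pi_n$. Write $1_\pi$ for the test that detects $\pi_n=\pi$. Its limit is $\mathcal H_1$-measurable.

By (P2), $1_\pi$ can be approximated in $L^2$ by finite sums $\sum_ig_i^{\rm in}g_i^{\rm out}$ of tests strictly inside and strictly outside $S_2$. The approximation also holds for large $n$. Hence the probabilities $P(\pi_n=\pi\mid O_n)$, jointly with the labels, have the same limiting law in all our models.

On the triangular lattice, these probabilities are bounded below for every noncrossing $\pi$, except on a set of $O_n$ of small probability. Indeed, one separates the arms at $\partial S_2$ and joins them by black and white corridors [15, Section 4]. After shrinking $\Omega_n$ slightly, we may thus write
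$$f_n1_{\Omega_n}=\sum_\pi Y_{n,\pi}1_\pi ,$$
with $Y_{n,\pi}$ measurable in $O_n$ and bounded in $L^2$.

By independence, $X_nY_{n,\pi}$ is also bounded in $L^2$. So replacing $1_\pi$ by its approximation changes $E[X_nY_{n,\pi}1_\pi]$ by an arbitrarily small amount. What remains is at most
$$\|Y_{n,\pi}\|_2\,\Bigl\|\sum_iE[Xg_i^{\rm in}]\,g_i^{\rm out}\Bigr\|_2+o(1).$$
The last sum approximates the conditional expectation of $X1_\pi$ given the exterior of $S_2$, which vanishes by hypothesis. Finally, $|E[X_nf_n1_{\Omega_n^c}]|\le\|X_n\|_2P(\Omega_n^c)^{1/2}$, again by independence. ∎

**Lemma 3.** *For dyadic $s\le1$, let $H_s$ be mean-zero variables of the limit model, measurable in $B_{3s}$ and invariant under rotations and color exchange. Suppose that $\|H_s\|_2\le Cs^{-2-\delta}$ and that $E[H_s-H_{s'}\mid\mathcal H_s]=0$ for $s'<s$. Then $E[H_s\mid\mathcal H_s]=0$.*

*Proof.* Let $D\ni0$ be bounded and simply connected, with conformal radius $R(D)$. Map it to the unit disc, fixing 0 with positive derivative, and mark four boundary points $e^{i\theta_j}$ in order.

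Let $\Lambda(D;\theta)$ be the expectation of $H_s$ times the indicator of the crossing that corresponds to the interface pairing $(12)(34)$. It is independent of $s$ for small $s$ and continuous in $(D,\theta)$. It is $O(R(D)^{-2-\delta})$ as $R(D)\to0$.

By approximating $H_s$ with tests, choose mean-zero, color-symmetric versions of it on triangular lattices of vanishing mesh. By Lemma 2, the versions of $H_s$ and $H_{s'}$ asymptotically have the same conditional expectation given $\mathcal G_{24s}$.

*Step 1: dependence on the marked points.* Let $D$ be smooth. Following [11], fix three boundary mid-edges $u_1,u_2,u_3$ of the hexagonal lattice. Choose uniformly a configuration of loops and two paths with endpoints $u_1,u_2,u_3,z$, and let $u_{j(z)}$ be the partner of $z$. With $\zeta=e^{2\pi i/3}$, put
$$F_s(z)=E[H_s\,\zeta^{j(z)}],\qquad|z|\ge30s.$$
This is well defined, since the configuration fixes the colors in $B_{3s}$ up to exchange.

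Discrete holomorphicity is proved in [11] by cancelling triples of configurations that differ only at one vertex. The weight $H_s$ is constant on each triple, so that proof applies to $F_s$.

Moving $z$ along a path, by symmetric difference, preserves $j(z)$ unless the strands from all three $u_j$ reach the path. Once one strand is revealed, the band between the other two contains an arm of unrevealed hexagons. The one-arm bound therefore gives equicontinuity up to $\partial D$. The event that all three strands reach $B_{30s}$ is independent of $H_s$, so the oscillation of $F_s$ on $|z|=30s$ is at most $Cs^{c_0-2-\delta}$.

The configuration can be realized as the interfaces of a uniform coloring, modified along fixed paths that avoid $B_{24s}$. Then $j(z)$ is $\mathcal G_{24s}$-measurable. Subsequential limits of the $F_s$ thus agree on overlaps and define a holomorphic function $F$ on $D\setminus\{0\}$. Since $\delta<c_0$, it has at most a simple pole at 0.

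Because $EH_s=0$, we have $F(u_j)=0$, and on the arc from $u_j$ to $u_{j+1}$,
$$F(z)=(\zeta^{j+1}-\zeta^j)\,E[H_s1\{j(z)=j+1\}].$$
Let $F_\triangle$ map $D$ conformally onto the triangle with vertices $\zeta^j$. Use a half-plane coordinate $y$ in which the pole is at $i$. Then $F/F_\triangle'$ is real on the boundary, vanishes at each $u_j$, and is $O(y^2)$ at infinity. By reflection,
$$\frac{F}{F_\triangle'}=\frac{(\alpha_1y+\alpha_0)\prod_j(y-u_j)}{1+y^2},\qquad\text{where}\quad |F_\triangle'|\propto\prod_j|y-u_j|^{-2/3}.$$

Put $\psi=\prod_{j<k}\sin^{1/3}\frac{\theta_k-\theta_j}{2}$. The formula says that $\Lambda/\psi$ is a combination of $e^{\pm i\theta_j/2}$ in each variable separately. When $z$ passes $u_j$, the factor $y-u_j$ changes sign, and so does the relation between the boundary value and $\Lambda$. Hence $\Lambda/\psi$ is symmetric in the $\theta_j$:
$$\Lambda=\psi\sum_{\epsilon\in\{\pm1\}^4}b_{m(\epsilon)}(D)\,e^{i\epsilon\cdot\theta/2},\qquad b_{4-m}=\overline{b_m},\tag{7}$$
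where $m(\epsilon)$ counts the plus signs. By continuity, (7) holds for all $D$. The coefficients are continuous in $D$ and are $O(R(D)^{-2-\delta})$.

*Step 2: dependence on the domain.* Let $D_t$ be a radial Loewner chain with continuous driving point $\xi_t$, so that $R(D_t)=e^{-t}R(D)$. For marked points away from the tip, the crossing event is monotone in $t$, and $\Lambda$ has variation at most $E|H_s|$. Finitely many such markings determine the $b_m$. Thus $b_m(D_t)$ has locally bounded variation, uniformly over nearby driving functions.

An exploration stopped before $B_{3s}$ is independent of $H_s$. So $\Lambda$ is a local martingale for $\mathrm{SLE}_6$ grown from $\theta_1$. By locality, its generator is
$$\mathcal L=3\partial_1^2+\sum_{k\ge2}\cot\frac{\theta_k-\theta_1}2\,\partial_k .$$
The addition formula for the cotangent gives
$$\psi^{-1}\mathcal L(\psi P)=-\tfrac54P+3\partial_1^2P+\sum_{k\ge2}\cot\frac{\theta_k-\theta_1}2\,(\partial_k-\partial_1)P .$$
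On the symmetric sum (7), this multiplies the term $\epsilon$ by $-2-\#\{k:\epsilon_k\ne\epsilon_1\}$.

The finite-variation part of $\Lambda$ vanishes for all positions of $\theta_2,\theta_3,\theta_4$. The coefficients with $(\epsilon_2,\epsilon_3,\epsilon_4)=(+,+,-)$ and $(+,+,+)$ give
$$\begin{aligned}\xi_t(db_3-3b_3\,dt)+(db_2-4b_2\,dt)&=0,\\ \xi_t(db_4-2b_4\,dt)+(db_3-5b_3\,dt)&=0.\end{aligned}\tag{8}$$
Brownian motion has full support. Continuity and the variation bound therefore extend (8) to every continuous driving function.

Take $\xi$ constant. Since $b_2$ is real, $\operatorname{Im}(\xi b_3)$ is proportional to $e^{3t}$. It is also $O(e^{(2+\delta)t})$, so it vanishes. As $\xi$ and $D$ are arbitrary, $b_3\equiv0$. Then $b_2$ is proportional to $e^{4t}$, so $b_2\equiv0$ too.

By (8), $R(D)^2b_4(D)$ is now constant along every chain. It vanishes for a centered disc, by rotation invariance. Slit domains are dense among the simply connected subdomains of a disc, so $b_4\equiv0$. Hence $\Lambda\equiv0$.

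*Step 3: general tests.* Let $f$ be one of the tests generating $\mathcal H_s$, and let $s'\ll s$. On the lattice, reveal the exterior of $B_s$. Follow each entering interface until it leaves again or reaches $B_{30s'}$. All of this is independent of $H_{s'}$.

If at most two interfaces arrive, $f$ is already determined. If four arrive, $f$ is an affine function of one crossing indicator in the unexplored domain. This contribution vanishes with the mesh, by $\Lambda\equiv0$ and Carathéodory compactness; degenerating quadrilaterals have asymptotically constant indicators.

Six or more interfaces arrive with probability at most $C(s'/s)^{2+c_0}$. Therefore $E[H_sf]=E[H_{s'}f]=O(s'^{\,c_0-\delta})$, which tends to zero with $s'$. ∎

*Proof of the Proposition.* Consider $R_n\to\infty$ and curvatures $K_n$ such that the models rescaled by $R_n$ converge to the planar limit. We claim that $a=a_{K_n}$ cannot satisfy
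$$a(R_n)\ge cR_n^{-2-\delta},\qquad a(sR_n)\le s^{-2-\delta}a(R_n)\quad\text{for dyadic }R_n^{-1}\le s\le1.\tag{9}$$
If it did, the variables $h_{sR_n}/a(R_n)$ would have subsequential weak limits $H_s$ satisfying the hypotheses of Lemma 3. Lemma 2, applied to $h_{R_n/16}/a(R_n)$, would then give $\|E[h\mid\mathcal G_{R_n}]\|_2/a(R_n)\to0$. But this ratio equals 1.

In the plane it follows that $C_0=\sup_s s^{2+\delta}a_0(s)$ is finite, since otherwise the record values would satisfy (9).

Now suppose that no $\varepsilon$ works. Among the pairs violating (4) with $Ks^2\le1/n$, choose $(K_n,R_n)$ with the smallest scale. At a fixed scale, both quantities in (4) tend to their planar values as $K\to0$, by screens and local convergence of the Poisson laws. So $R_n\to\infty$.

By minimality, Lemma 1(a) applies at scale $R_n$. The rescaled models therefore converge to the planar limit, and the bound on $T(R_n)$ holds for large $n$. The violated bound must be the one on $a$. This gives (9), a contradiction. ∎

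## III. Results

### The sum over scales

Let $\mu$ be the intensity measure of filled black clusters in the planar limit. For regular $w$ and small $K\ell^2$,
$$E_K\sum_\Gamma w(\Gamma/\ell)=\mu(w)+O(\ell^{-\delta}).\tag{10}$$
Indeed, by Lemma 1(b), setting $K=0$ costs $O(\ell^{-\delta})$. In the plane a change of $\ell$ is a change of intensity, so the derivative with respect to $\ln\ell$ is also $O(\ell^{-\delta})$. The limit is $\mu(w)$, by (P1) and the moment bound on $Z$.

Take a smooth decreasing $k$, equal to 1 on $[0,1]$ and 0 on $[2,\infty)$. Take a smooth $\Theta$ with $\Theta(0)=0$ and $\Theta=1$ on $[1/2,\infty)$. Using spherical distance, define
$$k_\ell(y,\Gamma)=k\Bigl(\max_{p\in\Gamma}\operatorname{dist}(y,p)/\ell\Bigr),\qquad\chi_\ell(\Gamma)=\Theta\Bigl(\ell^{-2}\!\int k_\ell(y,\Gamma)\,dA(y)\Bigr).$$
Then $\chi_\ell=1$ for diameters below $\ell/2$, and $\chi_\ell=0$ for diameters above $4\ell$. With $t=K\ell^2$, put
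$$w_t(\Gamma/\ell)=(\chi_{2\ell}-\chi_\ell)(\Gamma)\,\frac{\ell^2k_{16\ell}(0,\Gamma)}{\int k_{16\ell}(y,\Gamma)\,dA(y)},\qquad\Phi_\ell(t)=E_{t/\ell^2}\sum_\Gamma w_t(\Gamma/\ell).$$
Averaging over the choice of origin gives
$$E_K\sum_\Gamma(\chi_{2\ell}-\chi_\ell)(\Gamma)=A\ell^{-2}\,\Phi_\ell(K\ell^2).$$

Each $k_\ell(y,\Gamma)$ is a smooth average of indicators $1\{\Gamma\subset B\}$ over spherical caps, and caps are discs in the coordinate. So $w_t$ and its $t$-derivatives are regular, uniformly for small $t$. Set $\Phi(t)=\mu(w_t)$. Lemma 1(b) and (10) give
$$\Phi_\ell(t)=\Phi(t)+O(\ell^{-\delta}),\qquad\Phi_\ell'(t)=\Phi'(t)+O(\ell^{-\delta}).\tag{11}$$

In the same way, the smallest clusters contribute $E_K\sum_\Gamma\chi_1(\Gamma)=A\Phi_*(K)$. By (3) and screens, $\Phi_*$ and each $\Phi_\ell$ have a right derivative at 0. With sums over dyadic $\ell\ge1$, the planar density is
$$n_c=\Phi_*(0)+\sum_\ell\ell^{-2}\Phi_\ell(0).$$

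For the largest clusters, keep $t=KL^2$ small and fixed. The proof of Lemma 1(b) applies to $\sum_\Gamma(1-\chi_L)(\Gamma)$, with the centers of the caps ranging over the whole sphere. The derivative of its mean with respect to $\ln r$ is thus $O(r^{-\delta})$. The mean therefore converges to a limit $\Psi(t)$, locally uniformly in $t$. By (11),
$$\Psi(t)-\Psi(4t)=4\pi\Phi(t)/t.\tag{12}$$

Fix a small $t_0$, and choose a dyadic $L$ with $t=KL^2\in(t_0/4,t_0]$. Since $A=4\pi/K$,
$$\langle N\rangle-n_cA=4\pi\Bigl[\frac{\Phi_*(K)-\Phi_*(0)}K+\sum_{\ell<L}\frac{\Phi_\ell(K\ell^2)-\Phi_\ell(0)}{K\ell^2}-\sum_{\ell\ge L}\frac{\Phi_\ell(0)}{K\ell^2}\Bigr]+\Psi(t)+o(1).$$
The errors in (11) are summable. Dominated convergence gives a constant $C_1$, independent of $t_0$, such that
$$\langle N\rangle-n_cA=4\pi\Phi'(0)\log_2L-\frac{16\pi\Phi(0)}{3t}+\Psi(t)+C_1+O(t)+o(1).\tag{13}$$

### The logarithm

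Let $\mu_B$ be the Brownian loop measure, which gives weight $d^2z\,dT/(2\pi T^2)$ to bridges of duration $T$ rooted at $z$. Werner [16] showed that $\mu=\beta\mu_B$ on filled shapes, for some constant $\beta$.

Our weights depend only on the filled shape, and $\mu_B$ is conformally invariant. Apply (10) as above, with an arbitrary ratio of scales in place of 2. On the unit sphere this gives
$$\Psi(t)-\Psi(t')=\beta\,\mu_B(\chi_{\sqrt{t'}}-\chi_{\sqrt t}).$$

We replace the cutoff in size by a cutoff in duration. Let $\sigma$ be smooth, equal to 1 on $[0,1/2]$ and 0 on $[1,\infty)$. Rooting the loop and rescaling gives
$$\mu_B\bigl(\sigma(T/t)-\chi_{\sqrt t}\bigr)=\frac{4\pi}t\int\frac{\sigma(T_t(\gamma))-\chi_1^{(t)}(\gamma)}{T_t(\gamma)}\,\nu_B(d\gamma).$$
Here $\nu_B$ gives weight $dT/(2\pi T)$ to planar bridges at 0, $T_t=\int\rho_t(\gamma_u)\,du$, and $\chi_1^{(t)}$ is computed in curvature $t$.

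Loops leaving $|z|\le t^{-1/2}$ contribute $O(e^{-c/t})$. For the others, the integrand vanishes unless either $T\le2$ and $\operatorname{diam}\gamma\ge1/2$, or $T\ge1/2$ and $\operatorname{diam}\gamma\le5$. On these sets its $t$-derivative is at most $C(1+\sup|\gamma|^2)(1+1/T)$, which is integrable. So the integral is differentiable at $t=0$. The change of cutoff contributes only a multiple of $1/t$, a constant, and $o(1)$.

Under $\mu_B$, durations on the unit sphere have density $T^{-1}\operatorname{Tr}e^{T\Delta/2}$, and $\operatorname{Tr}e^{T\Delta/2}=2/T+1/3+O(T)$; compare [17]. Therefore
$$\Psi(t)=\frac{C_2}{t}+\frac\beta3\ln\frac1t+C_3+o(1)\qquad(t\to0).$$
By (12), $C_2=16\pi\Phi(0)/3$ and $4\pi\Phi'(0)=(2\beta/3)\ln2$. Substitute these in (13), let $r\to\infty$, and then let $t_0\to0$. The result is
$$\langle N\rangle=n_cA+\frac{2\beta}3\ln r+C_1+C_3+o(1).\tag{14}$$

### The coefficient

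The constant $\beta$ belongs to the planar limit, so we can compute it on the triangular lattice. There the filling of a black cluster is bounded by its *perimeter*, the innermost white circuit around it.

Take the unit disc with white boundary $\gamma_0$. Let $\gamma_{j+1}$ be the outermost monochromatic circuit around 0 strictly inside $\gamma_j$; compare [18]. The colors of $\gamma_1,\gamma_2,\dots$ are independent and fair, and the interior of each circuit is fresh percolation.

Suppose that the perimeter of a black cluster surrounds 0, and let $\gamma_j$ be the last circuit surrounding the cluster. The perimeter meets $\gamma_j$, since otherwise $\gamma_{j+1}$ would surround the cluster too. Thus $\gamma_j$ is white and adjacent to the cluster.

In the limit, each white $\gamma_j$ carries at most one such cluster, by the boundary three-arm bound. By conformal invariance, it carries one with a fixed probability $q$.

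Let $m(d\tau)$ be the image of $\mu_B$, restricted to loops in the disc whose filling contains 0, under the modulus $\tau$ of the annulus outside the filling. (The annulus $e^{-2\pi\tau}<|z|<1$ has modulus $\tau$.) Let $p_1(\tau)$ and $p_2(\tau)$ be the limiting probabilities of one white crossing and of two disjoint white crossings of such an annulus. Then
$$\frac\beta5=\frac q{2\sqrt3\,\pi},\qquad\beta\int p_1\,dm=q,\qquad\beta\int p_2\,dm=1-q.\tag{15}$$

The first identity counts fillings around 0 per unit of logarithmic scale. Their $\mu_B$-mass is $1/5$, because a filled Brownian loop of unit duration has mean area $\pi/5$ [19]. White circuits $\gamma_j$ occur at the same rate as color changes, that is, as interfaces around 0. This rate is $1/(2\sqrt3\pi)$ [20].

For the other two identities, note that the exterior of a given perimeter is fresh percolation. A perimeter attached to $\gamma_j$, $j\ge1$, has a white connection to $\gamma_0$ exactly when $\gamma_1,\dots,\gamma_j$ are all white. The mean number of these perimeters is $q\sum_{j\ge1}2^{-j}=q$. By Menger's theorem, a perimeter disjoint from $\gamma_0$ has two disjoint white connections exactly when it is the outermost one. The outermost perimeter misses $\gamma_0$ with probability $1-q$.

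Put $\Pi(\tau)=\prod_{n\ge1}(1-e^{-4\pi n\tau})$, $\theta=\sqrt{1/4-3\lambda}$ and $x=\pi\theta/3$. The series of Sun, Xu and Zhuang [21, Theorems 1.1 and 1.2] are equivalent to
$$\int_0^\infty\Pi p_1e^{-2\pi\lambda\tau}d\tau=\frac{\sqrt3\sin x}{2\theta\cos2x},$$
$$\int_0^\infty\Pi p_2e^{-2\pi\lambda\tau}d\tau=\frac{\sqrt3\sin x\,\bigl(\sin2x-\frac{\sqrt3}2\theta\bigr)}{\theta\bigl(\sin4x+\frac{\sqrt3}2\theta\bigr)}.$$
One recovers their series by summing residues in the inverse transforms. At the poles of the second, $\sin x\,(\sin2x-\frac{\sqrt3}2\theta)=\sin2x\sin3x$. Setting $\lambda=0$ gives
$$\int\Pi p_1\,d\tau=\sqrt3,\qquad\int\Pi p_2\,d\tau=1/\sqrt3.\tag{16}$$

It remains to identify $m$. For $8/3<\kappa\le4$, Ang, Remy and Sun [22] found the law of the modulus of the outermost $\mathrm{CLE}_\kappa$ loop around 0:
$$E e^{-2\pi\lambda\tau}\propto\frac{\sin(\pi\kappa\theta_\kappa/4)}{\theta_\kappa\cos\pi\theta_\kappa},\qquad\theta_\kappa^2=(4/\kappa-1)^2-8\lambda/\kappa .$$
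This loop bounds a cluster of the loop soup with intensity $\alpha\mu_B$, where $\alpha=(3\kappa-8)(6-\kappa)/4\kappa$ [23].

Divide its modulus law by $\alpha$ and let $\kappa\downarrow8/3$. The transform tends to
$$\frac{\sqrt3\,\pi}5\,\frac{\sin(2\pi\theta/3)}{\theta\cos\pi\theta}=\frac15\sum_{j\in\mathbb Z}\frac{(-1)^j}{\lambda+j(3j-1)}.$$
By Euler's pentagonal theorem, this is the transform of $m_*=(2\pi/5)\,\Pi\,d\tau$.

As $\alpha\to0$, the largest cluster diameter in the soup tends to zero in probability. Adding one fixed loop around 0 then produces an outermost cluster whose modulus tends to that of the loop. The Poisson insertion formula and Fatou's lemma give $m\le m_*$.

The first two identities of (15), together with (16), give $\int p_1\,dm=2\sqrt3\pi/5=\int p_1\,dm_*$. Since $p_1>0$, it follows that $m=m_*$.

Adding the last two identities of (15) now gives
$$\frac1\beta=\frac{2\pi}5\Bigl(\sqrt3+\frac1{\sqrt3}\Bigr),\qquad\text{so}\qquad\beta=\frac{5\sqrt3}{8\pi}.$$
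With (14), this proves the Theorem. ∎

## IV. Discussion of results

Equation (1) fails on the sphere. Each doubling of the radius asymptotically adds $(5\sqrt3/12\pi)\ln2\approx0.159$ to the excess number of clusters. The coefficient is fixed by the planar scaling limit, and it equals the value $c'(1)/3$ suggested by [4].

The constant $b_0$ in (2), which we have not evaluated, changes with the unit of length and so cannot be universal. This accords with the observation in [3] that two natural conventions for the number of discs give different fitted values, 1.263 and 1.215.

The theorem concerns the Voronoi model. For overlapping discs we know of no proof of conformal invariance, and the color symmetry used in Lemma 3 is absent. The same logarithm is expected there by universality, but it is not proved here.

If it is present, the excess grows by about $0.25$ between $r=5$ and $r=15$. A fit to (1) would absorb most of this growth by raising $n_c$ by about $0.25/800\pi\approx1.0\times10^{-4}$. The densities reported in [3] are $0.04092(10)$ on the sphere and $0.04075(5)$ on the torus. Their difference has this sign and order of magnitude, though it is too close to the errors to be decisive.

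## References

1. R. M. Ziff, S. R. Finch and V. S. Adamchik, Phys. Rev. Lett. **79**, 3447 (1997).
2. P. Kleban and R. M. Ziff, Phys. Rev. B **57**, R8075 (1998).
3. C. D. Lorenz and R. M. Ziff, arXiv:cond-mat/0102008.
4. J. L. Cardy and I. Peschel, Nucl. Phys. B **300**, 377 (1988).
5. I. A. Kovács, F. Iglói and J. Cardy, arXiv:1210.4671.
6. J. van den Berg and R. P. Conijn, arXiv:1505.08046.
7. OpenAI, *Cardy's formula for critical Poisson–Voronoi percolation*, preprint (2026), github.com/openai/math.
8. OpenAI, *From critical crossings to quenched near-critical universality in Voronoi percolation*, preprint (2026), same repository, Sections 3–4.
9. I. Benjamini and O. Schramm, Commun. Math. Phys. **197**, 75 (1998).
10. OpenAI, *A pivotal amplitude for Voronoi percolation from Cardy's formula*, preprint (2026), same repository.
11. M. Khristoforov and S. Smirnov, arXiv:2111.15612.
12. S. Smirnov, C. R. Acad. Sci. Paris **333**, 239 (2001); F. Camia and C. M. Newman, Commun. Math. Phys. **268**, 1 (2006), and Probab. Theory Relat. Fields **139**, 473 (2007).
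13. C. Garban, G. Pete and O. Schramm, arXiv:1008.1378, Section 2; N. Holden and X. Sun, Acta Math. **230**, 93 (2023).
14. O. Schramm and S. Smirnov, Ann. Probab. **39**, 1768 (2011).
15. P. Nolin, Electron. J. Probab. **13**, 1562 (2008).
16. W. Werner, J. Amer. Math. Soc. **21**, 137 (2008), Theorem 1 and Section 8.
17. M. Ang, M. Park, J. Pfeffer and S. Sheffield, Ann. Probab. **50**, 1322 (2022).
18. C.-L. Yao, Electron. Commun. Probab. **19**, no. 18 (2014).
19. C. Garban and J. A. Trujillo Ferreras, Commun. Math. Phys. **264**, 797 (2006).
20. O. Schramm, S. Sheffield and D. B. Wilson, Commun. Math. Phys. **288**, 43 (2009).
21. X. Sun, S. Xu and Z. Zhuang, arXiv:2410.04767.
22. M. Ang, G. Remy and X. Sun, arXiv:2203.12398.
23. S. Sheffield and W. Werner, Ann. of Math. **176**, 1827 (2012).
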